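\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{known}[equation]{Known results}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\PP{\mathbb P}
\def\AA{\mathbb A}
\def\cO{\mathcal O}
\def\cC{\mathcal C}
\def\fp{\mathfrak p}
\def\La{\Lambda}

\title[Projective normality in small codimension]
{Projective normality of toric varieties\\ of small codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hartshorne's conjecture of 1974 predicts that a smooth projective variety of
small codimension is projectively normal. For normal varieties this fails
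already in codimension two. For normal toric varieties, known results give it
when the dimension is exponential in the codimension.

We prove that a normal toric variety of codimension $c$ and of dimension greater
than $\binom c2$ is projectively normal. The 16 lines on a quartic del Pezzo
surface give a tenfold in $\PP^{15}$ for which the bound is sharp.
We also obtain a lower bound for the embedding dimension of cofinite submonoids
of an arbitrary cone. Both results come from a Helly--type theorem for integer
programs with a quadratic Helly number.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

{\bf Normality in small codimension.}
Let $X\subset\PP^N$ be a variety of dimension $n$ and codimension $c=N-n$.
It is {\it projectively normal} if its homogeneous coordinate ring is integrally
closed. Hartshorne conjectured that a smooth complex $X$ with $n>2c$ is a
complete intersection \cite{Har}, and therefore projectively normal.

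Smoothness cannot be weakened to normality here. For $N\geq4$, the degeneracy
locus $X$ of $N-1$ general sections of $\Omega^1_{\PP^N}(2)$ is normal of
codimension 2, while the sequence
$$
0\to\cO^{N-1}\to\Omega^1_{\PP^N}(2)\to\mathcal I_X(N-1)\to0
$$
gives $H^1(\mathcal I_X(N-3))\neq0$. Toric varieties behave better.

Fix a field $\Bbbk$ and vectors $a_1,\dots,a_e$ that generate the group $\Z^p$.
Let $S$ be the monoid they generate and $\bar S=\R_{\geq0}S\cap\Z^p$ its
saturation. We call ${\rm Spec}\,\Bbbk[S]\subset\AA^e$ an {\it affine toric
variety}. Its codimension is $c=e-p$ and its normalization is
${\rm Spec}\,\Bbbk[\bar S]$. If the $a_i$ lie on a hyperplane that misses the
origin, it is the cone over a {\it projective toric variety} in $\PP^{e-1}$.
See \cite{BG-book,Stu} for background.

If the cone $\cC=\R_{\geq0}S$ contains no line and $\bar S\setminus S$ is finite,
then $S$ is called a {\it $\cC$--semigroup} \cite{GMV}. The elements of
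$\bar S\setminus S$ are its {\it gaps}, and the least number of generators is
its {\it embedding dimension}. We study the following two problems; the first
is the graded case of the second.

\vspace{2mm}

\noindent{\bf Projective normality}: How large must $n$ be, in terms of $c$, for
every normal projective toric variety to be projectively normal?

\noindent{\bf Embedding dimension} \cite{GMV}: How few generators can a
$p$--dimensional $\cC$--semigroup with at least one gap have?

\vspace{2mm}

\begin{known}\label{known}
For smooth complex varieties, Zak proved linear normality when $3n>2(N-1)$
\cite{Zak}.

The closest earlier result on the two problems is due to Peeva and Sturmfels
\cite{PS}: the projective dimension of $\Bbbk[S]$ over the polynomial ring is
at most $2^c-1$. If $S$ is a $\cC$--semigroup with gaps then $\Bbbk[S]$ has
depth 1, hence $e\leq2^c$. In particular, a normal toric variety is projectively
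normal once
$$
n\geq 2^c-c .
$$
The same bound follows from the theorem of Doignon, Bell and Scarf
\cite{Doi,Bell,Scarf}, recalled in Section \ref{s:slices}. We are not aware of an
earlier subexponential bound. Normal toric ideals of low codimension are studied
in \cite{DHS}, and the structure of $\bar S\setminus S$ in \cite{Kat}.

Garc\'{\i}a-Garc\'{\i}a, Mar\'{\i}n-Arag\'on and Vigneron-Tenorio proved that
$e\geq2p$ when $\bar S=\N^p$, and conjectured this inequality for every cone
\cite{GMV}. That is too much to hope for. Bruns and Gubeladze \cite{BG} obtained
a very ample, non-normal polytope from the six--vertex triangulation of the real
projective plane, and its monoid has $p=6$ and $e=10$. More polytopes of this
kind are constructed in \cite{BDGM}.
\end{known}

We replace the exponential bound by a quadratic one.

\begin{theorem}\label{main.thm}
The following hold over any field.
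\begin{enumerate}
\item Let $X\subset\AA^e$ be an affine toric variety of codimension $c$. Every
irreducible component of its non-normal locus has codimension at most
$\binom c2+1$ in $X$.
\item A normal projective toric variety of codimension $c$ and dimension
$n>\binom c2$ is projectively normal.
\item A $p$--dimensional $\cC$--semigroup with at least one gap has embedding
dimension
$$
e\geq p+\tfrac12\bigl(1+\sqrt{8p-7}\bigr).
$$
\end{enumerate}
\end{theorem}

By Hochster's theorem \cite{Hoc}, the varieties in (2) are then arithmetically
Cohen--Macaulay. No assumption is made on their degree, or on their
singularities beyond normality.

The proof is about systems of inequalities. Let $\La$ be a lattice and
$(b_i)_{i\in I}$ a finite family of linear forms $\La\to\Z$. The {\it rank} of
the family is the dimension of its span. We call the family {\it normal} if,
for every $u\in\Z^I$, the system
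\begin{equation}\label{eq:system}
b_i(x)+u_i\geq0\qquad(i\in I)
\end{equation}
has a solution in $\La$ as soon as it has one in $\La_\R=\La\otimes\R$. We call
it {\it critical} if it is not normal but all its proper subfamilies are.

\begin{theorem}\label{helly.thm}
A critical family of rank $r$ has at most $\binom{r+1}2+1$ members.
\end{theorem}

For one fixed $u$, as many as $2^r$ of the inequalities may be needed to exclude
all lattice points. Theorem \ref{helly.thm} says that quadratically many
suffice if we may choose $u$.

\begin{example}\label{ex:intro}
In Section \ref{s:examples} we show that the 16 lines on a del Pezzo surface of
degree 4 give a critical family of rank 5, and that the 10 lines in degree 5
give one of rank 4.

(a) The first family attains the bound of Theorem \ref{helly.thm}. It defines a
normal toric tenfold in $\PP^{15}$ that is not projectively normal. Thus 10 is
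the largest dimension of such a variety in codimension 5. The bound in
Paragraph \ref{known} is 26.

(b) The rational quartic curve $(s^4:s^3t:st^3:t^4)$ shows that Theorem
\ref{main.thm}(2) is sharp for $c=2$ as well.

(c) The least embedding dimension of a $\cC$--semigroup with gaps is exactly 10
for $p=6$, and exactly 16 for $p=11$.
\end{example}

Our results solve the two problems exactly in these cases, but not for all $c$
and $p$. In particular we do not reach a linear range like Hartshorne's; see
Section \ref{s:spec}.

\section{Critical families of linear forms}\label{s:critical}

A point $x\in\La_\R$ solves (\ref{eq:system}) iff
$u_i\geq-\lfloor b_i(x)\rfloor$ for all $i$. Hence a family is normal iff
\begin{equation}\label{eq:round}
\mbox{for every $x\in\La_\R$ there is a $z\in\La$ with $b_i(z-x)>-1$ for all
$i\in I$.}
\end{equation}
In particular, subfamilies of normal families are normal, and so are families
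of rank 0.

Until the end of Section \ref{s:three} we fix a critical family
$(b_i)_{i\in I}$ of rank $r\geq 1$. After dividing $\La$ by the common kernel of
the $b_i$, we may assume that $\La$ has rank $r$.

The plan is to tighten (\ref{eq:system}) until each left hand side is less than
1 at all real solutions. Then every inequality, together with at most $r$
others, forces an {\it equation} on the integral solutions. (This is a
Chv\'atal--Gomory cut \cite{Chv}.) So the dimension can be lowered by one at a
linear cost, and the costs add up to a quadratic bound.

\begin{lemma}\label{lem:tight}
There is a $u\in\Z^I$ such that the affine functions $s_i=b_i+u_i$ and the
polyhedron $P=\{x\in\La_\R: s_i(x)\geq0\mbox{ for all }i\}$ have the following
properties.
\begin{enumerate}
\item $P\neq\emptyset$ and $P\cap\La=\emptyset$.
\item $s_i<1$ on $P$ for every $i$.
\item For every $i$ there is a $z_i\in\La$ such that $s_i(z_i)<0$ and
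$s_j(z_i)\geq0$ for $j\neq i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that there is a $y\neq0$ with $b_i(y)\geq0$ for all $i$. We may take
$y\in\La$. The forms that vanish at $y$ make up a proper, hence normal,
subfamily. If (\ref{eq:system}) has a real solution then the corresponding
subsystem has an integral one, and adding a large multiple of $y$ to it solves
the whole system. So the family is normal, a contradiction.

Thus there is no such $y$, and linear programming duality gives a relation
$\sum w_ib_i=0$ with all $w_i>0$. Consequently $\sum w_iu_i\geq0$ whenever
(\ref{eq:system}) has a real solution.

Start with any $u$ that satisfies (1). As long as possible, decrease some $u_i$
by 1 while keeping $P$ nonempty. This preserves (1), and it stops since
$\sum w_iu_i\geq0$. When it stops, (2) holds. Finally, the system with the $i$th
inequality omitted has an integral solution $z_i$, and $s_i(z_i)<0$ by (1).
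\end{proof}

We fix such $s_i$, $P$ and $z_i$. By (3), the points $z_i$ are distinct and none
of them lies in the convex hull of the others. In particular no three are
collinear. Moreover,
\begin{equation}\label{eq:radon}
{\rm conv}(z_i:i\in I')\cap{\rm conv}(z_i:i\in I'')\subset P
\qquad\mbox{if }I'\cap I''=\emptyset,
\end{equation}
because each $s_j$ is nonnegative on at least one of the two convex hulls.

\section{Counting by hyperplane sections}\label{s:slices}

For an affine subspace $V\subset\La_\R$ set $E(V)=\{i\in I:z_i\in V\}$.

The theorem of Doignon, Bell and Scarf \cite{Doi,Bell,Scarf} says that a finite
system of linear inequalities with no solution in $\Z^d$ has a subsystem of at
most $2^d$ inequalities with no solution in $\Z^d$. We need it only for $d\leq2$.

\begin{lemma}\label{lem:basic}
Let $\dim V=d$. Then $|E(V)|\leq2^d$. If $|E(V)|\geq d+2$ then
$P\cap V\neq\emptyset$.
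\end{lemma}

\begin{proof}
A subsystem with no solution in $V\cap\La$ contains the $i$th inequality for
every $i\in E(V)$, since otherwise $z_i$ solves it. This gives the first claim.
The second follows from Radon's theorem and (\ref{eq:radon}).
\end{proof}

We say that $d+1$ affine functions on a $d$--dimensional space $V$ form a
{\it positive circuit} if any $d$ of their linear parts are independent, and
some combination of all of them with positive coefficients is constant. If
$d\geq2$, then on the zero set of one of the functions the other $d$ again form
a positive circuit.

A {\it frame} of $V$ is a set $K\subset I\setminus E(V)$ of $d+1$ indices such
that the functions $s_k|_V$, $k\in K$, form a positive circuit.

If $s_j$ is not constant on $V$, we write
$$
V_j=V\cap\{s_j=0\}\qquad\mbox{and}\qquad N_j(V)=\{i\in E(V):s_j(z_i)>0\}.
$$
Sorting the points $z_i$ by the sign of $s_j$ gives
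\begin{equation}\label{eq:split}
E(V)=E(V_j)\ \sqcup\ N_j(V)\ \sqcup\ \bigl(\{j\}\cap E(V)\bigr).
\end{equation}

\begin{lemma}\label{lem:slice}
Assume that $d=\dim V\geq2$, that $P\cap V\neq\emptyset$, and that $s_j$ is not
constant on $V$. Then $|N_j(V)|\leq d$. If equality holds then $N_j(V)$ is a
frame of $V_j$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:tight}(2), the inequalities $s_j-1\geq0$ and $s_i\geq0$
$(i\neq j)$ have no common solution. Farkas's lemma gives a set
$J\subset I\setminus\{j\}$ and an identity
\begin{equation}\label{eq:farkas}
\lambda_j(s_j-1)+\sum_{i\in J}\lambda_is_i=-1\qquad\mbox{on }V,
\end{equation}
where $\lambda_j\geq0$ and $\lambda_i>0$ for $i\in J$. By Carath\'eodory's
theorem we may assume that the functions with nonzero coefficient are linearly
independent on $V$. Evaluating at a point of $P\cap V$ shows that
$\lambda_j>0$. The affine functions on $V$ form a space of dimension $d+1$,
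hence $|J|\leq d$.

Let $i\in N_j(V)$. Then $s_j(z_i)\geq1$, since it is a positive integer. If $i$
were not in $J$, the left hand side of (\ref{eq:farkas}) would be nonnegative at
$z_i$. Therefore $N_j(V)\subset J$.

If $|N_j(V)|=d$ then $N_j(V)=J$, and the functions in (\ref{eq:farkas}) are a
basis of the affine functions on $V$. Up to a scalar, their linear parts satisfy
only the relation given by (\ref{eq:farkas}), whose coefficients are all
positive. So $s_j$ and the $s_i$, $i\in J$, form a positive circuit on $V$.
Hence the $s_i$, $i\in J$, form a positive circuit on $V_j$, and $J$ is disjoint
from $E(V_j)$ by (\ref{eq:split}).
\end{proof}

Let $\dim V=d\geq2$. We call $V$ {\it crowded} if one of the following holds.
\begin{enumerate}
\item[(a)] $|E(V)|\geq\binom{d+1}2+2$.
\item[(b)] $|E(V)|\geq\binom{d+1}2+1$ and $V$ has a frame $K$.
\end{enumerate}

\begin{proposition}\label{prop:descent}
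Let $V$ be crowded of dimension $d\geq3$. Take any $j\in E(V)$ in case {\rm(a)},
and any $j\in K$ in case {\rm(b)}. Then $V_j$ is crowded of dimension $d-1$.
If $d=3$, then $|E(V_j)|=4$ and $N_j(V)$ is a frame of $V_j$.
\end{proposition}

\begin{proof}
In both cases $s_j$ is not constant on $V$, and $P\cap V\neq\emptyset$ by Lemma
\ref{lem:basic}. In both cases (\ref{eq:split}) gives
$$
|E(V_j)|\geq\tbinom{d+1}2+1-|N_j(V)|=\tbinom d2+1+\bigl(d-|N_j(V)|\bigr).
$$
By Lemma \ref{lem:slice}, either $|N_j(V)|<d$ and $V_j$ satisfies (a), or
$|N_j(V)|=d$ and $V_j$ satisfies (b) with the frame $N_j(V)$. If $d=3$ then
$|E(V_j)|\leq4$ by Lemma \ref{lem:basic}, so only the second possibility occurs.
\end{proof}

\section{The three--dimensional case}\label{s:three}

It remains to rule out crowded subspaces of dimension 3. We first describe the
planes produced by Proposition \ref{prop:descent}. A segment between two lattice
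points is called {\it long} if it contains a further lattice point.

\begin{lemma}\label{lem:trap}
Let $W$ be a plane with $|E(W)|=4$ and with a frame. One can name the four points
$z_i\in W$ as $A,B,C,D$, and the three functions of the frame as $f,g,h$, so
that their values are
$$
\begin{array}{c|cccc}
 &A&B&C&D\\ \hline
f&0&m&1&0\\
g&0&0&1&1\\
h&m&0&0&1
\end{array}
$$
for some integer $m\geq2$. Furthermore $B-A=m(C-D)$, and $AB$ is the only long
segment between two of the four points.
\end{lemma}

We call $g$ the {\it middle} function of the frame.

\begin{proof}
The four points are the vertices of a convex quadrilateral, and $P\cap W\neq
\emptyset$. Each function of the frame is nonnegative at all four points, and
positive at no more than two of them by Lemma \ref{lem:slice}. Since no three
points are collinear, it vanishes at exactly two, and these span a side. The
three zero lines are pairwise non-parallel. So we can name the vertices in
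cyclic order in such a way that $f,g,h$ vanish on the sides $DA$, $AB$, $BC$
respectively. The six remaining values are positive integers.

By (\ref{eq:radon}), the diagonals meet at a point
$$
x=\alpha C+(1-\alpha)A=\beta D+(1-\beta)B\in P,\qquad 0<\alpha,\beta<1.
$$
By Lemma \ref{lem:tight}(2), the three numbers
\begin{equation}\label{eq:diag}
\begin{aligned}
f(x)&=\alpha f(C)=(1-\beta)f(B),\\
g(x)&=\alpha g(C)=\beta g(D),\\
h(x)&=(1-\alpha)h(A)=\beta h(D)
\end{aligned}
\end{equation}
are less than 1. Write $\lambda_1f+\lambda_2g+\lambda_3h=\gamma$ on $W$, with all
$\lambda_i>0$. Evaluating at $A$ and $B$ gives
$\gamma=\lambda_3h(A)=\lambda_1f(B)>0$. Evaluating at $x$ then gives
$(\alpha+\beta-1)\gamma=\lambda_2g(x)>0$, so $\alpha+\beta>1$.

The statement is symmetric under $A\leftrightarrow B$, $C\leftrightarrow D$,
$f\leftrightarrow h$, so we may assume that $\alpha>\frac12$. Then
$f(C)=g(C)=1$, and $m:=f(B)=\alpha/(1-\beta)$ is at least 2. Adding
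$1-\beta=\alpha/m$ and $\beta=\alpha/g(D)$ shows that
$$
\frac1m+\frac1{g(D)}=\frac1\alpha>1 .
$$
Hence $g(D)=1$ and $\alpha=\beta=m/(m+1)$. The last line of (\ref{eq:diag}) now
gives $h(D)=1$ and $h(A)=m$, and the two expressions for $x$ give $B-A=m(C-D)$.
Thus $AB$ is long. Along each of the other five segments, $f$ or $g$ changes by
exactly 1, so they are not long.
\end{proof}

\begin{proposition}\label{prop:three}
No three--dimensional subspace $V$ is crowded.
\end{proposition}

\begin{proof}
Suppose first that $V$ satisfies (b), with frame $K$. Call a point $z_i\in V$ a
{\it corner} if exactly three of the four functions $s_k$, $k\in K$, vanish at
it. For each $j\in K$ we have $|E(V_j)|=4$ by Proposition \ref{prop:descent},
and $K\setminus\{j\}$ is a frame of $V_j$. By Lemma \ref{lem:trap}, applied to
this frame, $V_j$ contains exactly two corners. Every corner lies on three of the
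four planes $V_j$. So the number of corners is $8/3$, which is absurd.

Suppose next that $V$ satisfies (a). Write $E=E(V)$ and $N_j=N_j(V)$. By
Proposition \ref{prop:descent}, for each $j\in E$ the plane $V_j$ contains four
of the points and has the frame $N_j\subset E$. In particular $|E|=8$ by
(\ref{eq:split}). Let $j^*\in N_j$ be the index of the middle function, and let
$A,B,C,D$ be the points of $V_j$, named as in Lemma \ref{lem:trap}.

The plane $V_{j^*}$ contains $A$ and $B$, but neither $C$ nor $D$. Let $C',D'$ be
its other two points. Since $AB$ is long, Lemma \ref{lem:trap} for $V_{j^*}$ shows
that $C'D'$ is parallel to $AB$. Hence $s_j(C')=s_j(D')$. This value is not zero,
since $C',D'\notin V_j$. It is not negative, since $s_j$ is negative at only one
of the points. So $C'$ and $D'$ are the two points indexed by
$N_j\setminus\{j^*\}$. It follows that $N_{j^*}$ consists of $j$ and the indices
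of $C$ and $D$. In particular
\begin{equation}\label{eq:disjoint}
N_j\cap N_{j^*}=\emptyset .
\end{equation}
As $s_j$ vanishes on $AB$, it is the middle function of the frame $N_{j^*}$.
Therefore $s_j(C')=s_j(D')=1$. We have proved that, for all $i,j\in E$,
\begin{equation}\label{eq:star}
j^{**}=j,\qquad\mbox{and}\qquad s_j(z_i)\geq2\ \Longrightarrow\ i=j^* .
\end{equation}

Now fix $j$ and write $B=z_i$. The point $B$ is an end of the long segment both
in $V_j$ and in $V_{j^*}$. By Lemma \ref{lem:trap} there are $k\in N_j$ and
$l\in N_{j^*}$ with $s_k(B)\geq2$ and $s_l(B)\geq2$. Then (\ref{eq:star}) gives
$k^*=i=l^*$, and so $k=l$. This contradicts (\ref{eq:disjoint}).
\end{proof}

{\bf Proof of Theorem \ref{helly.thm}.} \
We have $I=E(\La_\R)$. For $r\leq2$, Lemma \ref{lem:basic} gives
$|I|\leq2^r=\binom{r+1}2+1$. If $r\geq3$ and the bound fails, then $\La_\R$ is
crowded. Repeated use of Proposition \ref{prop:descent} produces a crowded
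subspace of dimension 3, contrary to Proposition \ref{prop:three}. \qed

\section{The non-normal locus of a toric variety}\label{s:toric}

We pass to toric varieties by Gale duality, as in \cite{PS}. Define
$\pi:\Z^e\to\Z^p$ by $\pi(u)=\sum u_ia_i$. Its kernel $\La$ has rank $c$. Let
$b_i:\La\to\Z$ be the $i$th coordinate. Set $R=\Bbbk[S]$, with monomials $t^a$,
and $\bar R=\Bbbk[\bar S]$. For $I\subset\{1,\dots,e\}$, let $R_I$ be obtained
from $R$ by inverting the $t^{a_i}$ with $i\notin I$. Thus $R_I=\Bbbk[S_I]$,
where
$$
S_I=\sum_{i\in I}\N a_i+\sum_{i\notin I}\Z a_i .
$$

\begin{lemma}\label{lem:gale}
The ring $R_I$ is normal iff the family $(b_i)_{i\in I}$ is normal.
\end{lemma}

\begin{proof}
For $u\in\Z^e$, the point $\pi(u)$ lies in $S_I$ iff (\ref{eq:system}) has a
solution in $\La$. It lies in the cone $\R_{\geq0}S_I$ iff (\ref{eq:system}) has
a solution in $\La_\R$. So both conditions say that $S_I$ is saturated in $\Z^p$.
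\end{proof}

{\bf Proof of Theorem \ref{main.thm}.} \
A component of the non-normal locus corresponds to a minimal prime $\fp$ in the
support of $M=\bar R/R$. Since $M$ is $\Z^p$--graded, $\fp$ is a monomial ideal.
Set $I=\{i:t^{a_i}\in\fp\}$.

Every monomial of $R_I$ outside $\fp R_I$ is a unit, so $\fp R_I$ contains all
graded primes of $R_I$. Hence it is the only minimal prime in the support of
$M\otimes R_I$. Thus $R_I$ is not normal, but it becomes normal when we invert
any $t^{a_i}$ with $i\in I$. By Lemma \ref{lem:gale}, the family $(b_i)_{i\in I}$
is critical. Let $r\leq c$ be its rank.

The dimension of $R/\fp$ is the rank of the group generated by the $a_i$,
$i\notin I$. The quotient of $\Z^p$ by this group is the cokernel of
$(b_i)_{i\in I}:\La\to\Z^I$, which has rank $|I|-r$. Theorem \ref{helly.thm} now
gives
$$
\dim R-\dim R/\fp=|I|-r\leq\tbinom r2+1\leq\tbinom c2+1 .
$$
This proves (1).

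In (2), the affine cone has dimension $n+1$ and is normal away from its vertex.
If it is not normal then $n+1\leq\binom c2+1$ by (1).

In (3), take a minimal set of generators. The module $M$ is nonzero of finite
length, so $c=e-p\geq1$, and $p\leq\binom c2+1$ by (1). Solving for $c$ gives the
stated inequality. \qed

\section{Examples from del Pezzo surfaces}\label{s:examples}

On a del Pezzo surface of degree 4 or 5, intersection with the lines defines a
family of linear forms on the orthogonal complement of the canonical class in
the Picard lattice. We use only the following explicit description of these
families, in which forms are identified with vectors by the Euclidean inner
product.

\vspace{2mm}

{\bf Degree 4.} \ Here $\La=D_5=\{z\in\Z^5:\sum z_a\mbox{ is even}\}$. The $b_i$
are the $e=16$ vectors $(\pm\frac12,\dots,\pm\frac12)$ with an even number of
minus signs. Set $\theta=\frac14$ and $\kappa=4$.

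{\bf Degree 5.} \ Here $\La=A_4=\{z\in\Z^5:\sum z_a=0\}$. The $b_i$ are the $e=10$
permutations of $\frac15(3,3,-2,-2,-2)$. Set $\theta=\frac15$ and $\kappa=3$.

\vspace{2mm}

In both cases the $b_i$ are exactly the shortest vectors in one coset of $\La$,
they generate the dual lattice, and
\begin{equation}\label{eq:gram}
b_i\cdot b_i=1+\theta,\qquad b_i\cdot b_l\in\{\theta,\theta-1\}\quad(i\neq l).
\end{equation}
The Weyl group permutes the $b_i$ and acts irreducibly on $\La_\R$. Hence
\begin{equation}\label{eq:moments}
\sum_ib_i=0\qquad\mbox{and}\qquad\sum_i(b_i\cdot v)^2=\kappa|v|^2
\quad(v\in\La_\R).
\end{equation}

\begin{proposition}\label{prop:dp}
Both families are critical.
\end{proposition}

\begin{proof}
We first show that (\ref{eq:round}) fails for $x=b_1$. Suppose that
$v\in\La-b_1$ satisfies $b_i\cdot v>-1$ for all $i$. By (\ref{eq:gram}), the
numbers $t_i=b_i\cdot v+\theta$ are nonnegative integers, and
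(\ref{eq:moments}) gives
$$
\sum t_i=e\theta,\qquad\sum t_i^2=\kappa|v|^2+e\theta^2 .
$$
In degree 5 we have $\sum t_i=2$, so $3|v|^2+\frac25\leq4$ and
$|v|^2\leq\frac65$. In degree 4 we have $\sum t_i=4$, so
$4|v|^2+1\in\{4,6,8,10,16\}$. The coordinates of $2v$ are odd, hence
$4|v|^2\equiv5\pmod 8$ and $|v|^2=\frac54$. In both cases $v$ is a shortest
vector of its coset, that is, $v=-b_k$ for some $k$. Then
$b_k\cdot v=-1-\theta$, a contradiction.

Next fix $i$. We verify (\ref{eq:round}) for the family with $b_i$ omitted.
After a translation, we may assume that 0 is a lattice point nearest to $x$. If
$b_j\cdot x<1$ for all $j$, take $z=0$. Otherwise choose $j$ with
$b_j\cdot x\geq1$, and set $y=x-b_j$ and $z=b_j-b_i\in\La$. For $l\neq i$,
$$
b_l\cdot(z-x)=-b_l\cdot b_i-b_l\cdot y\geq-\theta-b_l\cdot y .
$$
So it is enough to prove that $b_l\cdot y<1-\theta$ for all $l$.

The squared covering radius of $A_4$ is $\frac65$ \cite[Chapter 4]{CS}. So in
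degree 5 we have $|y|^2\leq\frac65-2+\frac65=\frac25$, and
$(b_l\cdot y)^2\leq\frac{12}{25}<(\frac45)^2$.

In degree 4 we may assume, after an even number of sign changes, that
$b_j=(\frac12,\dots,\frac12)$. Since 0 is a nearest lattice point, any two
coordinates of $x$ have sum at most 1. So any two coordinates of $y$ have sum at
most 0, and the same follows for any three or five. The sum $\sigma$ of all
coordinates of $y$ is at least $-\frac12$, because $b_j\cdot x\geq1$. Each
coordinate satisfies $\sigma\leq y_a-4y_a$, hence $y_a\leq\frac16$. Now
$b_l\cdot y+\sigma/2$ is a sum of one, three or five coordinates of $y$.
Therefore $b_l\cdot y\leq\frac16+\frac14<\frac34$.
\end{proof}

Since the $b_i$ generate the dual lattice, they embed $\La$ in $\Z^e$ with
torsion free quotient $\Z^p$. Here $p=11$ in degree 4 and $p=6$ in degree 5. Let
$a_1,\dots,a_e\in\Z^p$ be the images of the standard basis. As $\sum b_i=0$, they
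lie on a hyperplane that misses the origin. They are distinct, because
(\ref{eq:moments}) shows that the image in $\Z^e$ of a nonzero vector of $\La$
has squared length at least 6.

By Lemma \ref{lem:gale} and Proposition \ref{prop:dp}, the ring $\Bbbk[S]$ is not
normal, but it becomes normal after inverting any generator. So the associated
projective variety is normal and not projectively normal, and $S$ is a
$\cC$--semigroup with gaps. Together with Theorem \ref{main.thm}, this proves
parts (a) and (c) of Example \ref{ex:intro}. In degree 5 we recover the values
$(p,e)=(6,10)$ of the Bruns--Gubeladze example \cite{BG}.

\section{Speculations on a linear bound}\label{s:spec}

Let $H(r)$ be the largest size of a critical family of rank $r$. Removing one
standard basis vector from $\N^r$ leaves a monoid with $2r$ generators
\cite{GMV}, so $H(r)\geq2r$. Combined with the results above, this gives
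$$
H(1)=2,\quad H(2)=4,\quad 6\leq H(3)\leq7,\quad 10\leq H(4)\leq11,\quad H(5)=16 .
$$

The del Pezzo series stops in degree 4. Indeed $H(6)\leq22$, so the 27 lines on
a cubic surface do not give a critical family.

The proof of Theorem \ref{helly.thm} uses the normality of the proper
subfamilies for only one choice of the constants $u_i$. Normality for all $u$ is
a much stronger requirement, and we know of no construction of critical families
of superlinear size. This suggests the following statement, which we have not
been able to prove.

\begin{conjecture}
There is a constant $C$ such that $H(r)\leq Cr$ for all $r$.
\end{conjecture}

By the argument of Section \ref{s:toric}, it would follow that normal toric
varieties with $n\geq(C-1)c$ are projectively normal. This would put singular
toric varieties in a linear range of the kind that Hartshorne predicted for
smooth varieties.

\end{document}
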